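\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Criticality in Index Coding Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A side information graph is critical if deleting any one of its edges shrinks its index coding rate region. Tahmasbi, Shahrasbi and Gohari proved that for one-shot linear, asymptotic linear and asymptotic non-linear coding, a critical graph is a union of disjoint strongly connected subgraphs. Later work found further necessary conditions and a sufficient one, but no characterization. We show that no computable characterization exists: criticality is undecidable in all three settings. This holds even for strongly connected graphs whose rate region is a known polytope and in which all edges but one are known to be critical. The proof embeds an arbitrary groupcast problem in a graph while controlling the entire rate region of that graph. We also show that symmetric rate criticality is undecidable, already for graphs of out-degree at most four.
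\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} the index coding problem of Birk and Kol \cite{BK}, a server broadcasts to receivers that each want one message and already hold some of the others. When every message has a single receiver, the side information is described by a directed graph. Tahmasbi, Shahrasbi and Gohari \cite{TSG} asked which of these graphs are \emph{critical}, meaning that no edge can be deleted without losing some rate vector. Their main structural theorem says that a critical graph is a union of disjoint strongly connected subgraphs (USCS). It holds for one-shot linear, asymptotic linear and asymptotic non-linear coding. They observed that the converse fails, and that bidirectional graphs are always critical.

Arbabjolfaei and Kim improved both sides. They showed that a critical edge cannot be degraded \cite{AK1}, and they derived another necessary condition from lexicographic products \cite{AK3}. In the other direction, they proved that an edge on an induced cycle is critical. This sufficient condition is not necessary in general, but it is necessary when the acyclic subgraph bound is tight for the graph without the edge \cite{AK2}. See \cite[Ch.~7]{AKbook} for a survey. To our knowledge, it has remained open whether the USCS theorem can be completed to a necessary and sufficient condition.

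\subsection{Connections with Matroids and Network Coding}
Whether a \emph{given} rate vector is achievable is already known to be undecidable. Index coding can express matroid representability \cite{ESG,BKL}. Representability is undecidable in the multilinear and almost multilinear cases by K\"uhne and Yashfe \cite{KY1,KY2}, and in the almost entropic case by Yashfe \cite{Yashfe}. Li \cite{Li} proved that network coding is undecidable, and Chen \cite[Thm.~9]{Chen} proved that one cannot decide whether the rate of a supplied index code can be improved.

These results do not settle criticality. An edge that is useless at one rate vector may be useful at another, so an edge can be declared removable only after \emph{all} rate vectors have been examined. The reductions just mentioned control a single one.

\subsection{Our contribution}
We construct graphs whose entire rate region is governed by one rate vector of an arbitrary groupcast problem (Theorem \ref{thm:embed}). Recognizing critical graphs is therefore as hard as index coding itself (Corollary \ref{cor:hard}). Our main result follows: criticality is undecidable in each of the three settings of the USCS theorem (Theorem \ref{thm:main}). One edge outside the induced cycles is enough for this, whereas a graph with no such edge is always critical. A separate construction handles the other notion defined in \cite{TSG}, symmetric rate criticality (Theorem \ref{thm:sym}).

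Several tools are borrowed. Auxiliary messages that force other messages to align come from Maleki, Cadambe and Jafar \cite{MCJ}. The encoding of a group presentation is a form of the partial Dowling geometries of \cite{KY1,KY2}. Yashfe \cite{Yashfe} analyzes these geometries with the copy lemma and a Desargues theorem; we give a direct argument that needs only the copy lemma. The chains used for Theorem \ref{thm:sym} adapt a gadget of Dougherty and Zeger \cite{DZ}.

Section \ref{sec:def} fixes the notation, and Section \ref{sec:main} states the results. Section \ref{sec:future} lists open questions, and Section \ref{sec:proofs} contains the proofs. Two lemmas on rank functions are proved in the Appendix.

\section{Definitions and Notations}\label{sec:def}
\begin{definition}{\bf Instances and Graphs}\\
A (groupcast) instance $\I$ has a finite set $P$ of messages and finitely many receivers. Receiver $a$ wants $p_a\in P$ and knows $A_a\subseteq P\setminus\{p_a\}$. Its \emph{interference set} is $B_a=P\setminus(A_a\cup\{p_a\})$. Every message is wanted by some receiver.

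A loopless directed graph $\G=(\mathcal V,\mathcal E)$ is the instance with one message and one receiver per vertex, in which $u$ knows $v$ if $(u,v)\in\mathcal E$. We write $B(v)$ for the interference set of $v$.
\end{definition}

A code maps the messages $W_p\in\mathcal W_p$, which are independent and uniform, to a public message $K\in\{1,\dots,N\}$ from which every receiver decodes without error. Its rates are $\log|\mathcal W_p|/\log N$, and zero rates are allowed. A code is linear if the alphabets are vector spaces over a finite field and the encoder is linear. The field may be fixed in advance or may vary with the code; our results hold under both conventions.

\begin{definition}{\bf The Three Settings}\\
In the \emph{one-shot linear} setting, the rate region $\C(\I)$ is the set of rate vectors of linear codes. In the \emph{asymptotic linear} setting it is the closure of that set. In the \emph{asymptotic non-linear} setting it is the closure of the set of rate vectors of all codes. We say that $\I$ \emph{supports} $r$ if $(r,\dots,r)\in\C(\I)$.
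\end{definition}

In the one-shot linear setting all rates and ranks are understood to be rational. The asymptotic non-linear region does not change if a vanishing error probability is allowed \cite{LE}.

\begin{definition}{\bf Criticality}\\
An edge $e$ is \emph{critical} if $\C(\G-e)\ne\C(\G)$, and $\G$ is \emph{critical} if all its edges are. The graph is \emph{symmetric rate critical} if deleting any edge reduces the supremum of the supported values $r$.
\end{definition}

\begin{definition}{\bf Acyclic Bound, Unicycles and Degraded Edges}\\
The polytope $\M(\G)$ consists of the nonnegative vectors whose sum over every acyclic vertex set is at most $1$. A \emph{unicycle} is an induced directed cycle, possibly of length two. An edge $(u,v)$ is \emph{degraded} if $u$ knows every message that $v$ knows.
\end{definition}

In all three settings $\C(\G)\subseteq\M(\G)$ \cite{BBJK}, \cite[Lemma 2]{TSG}. Every edge on a unicycle is critical \cite[Thm.~1]{AK2}: linear codes serve a cycle of length $j$ at rate $1/(j-1)$, which violates the acyclic bound once the edge is deleted.

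\section{Main Results}\label{sec:main}
\begin{theorem}{\bf Embedding an Instance in One Edge}\label{thm:embed}\\
Let $\I$ be an instance and $k\ge2$ an integer. Let $\I^+$ be obtained by adding a message $b^*\in B_{a^*}$ to the side information of one receiver $a^*$. From these data one can compute a graph $\G$ and an edge $e$ with the following properties.

\textbf{a)} $\G$ is strongly connected and has no degraded edge. Every edge other than $e$ lies on a unicycle, and $\M(\G-e)=\M(\G)$.

\textbf{b)} In each of the three settings,
\begin{align*}
\C(\G)=\M(\G)&\iff \I^+\text{ supports }1/k,\\
\C(\G-e)=\M(\G)&\iff \I\text{ supports }1/k.
\end{align*}
In particular, if $\I^+$ supports $1/k$, then $\G$ is critical exactly when $\I$ does not support $1/k$.
\end{theorem}

\begin{corollary}{\bf Criticality Is as Hard as Index Coding}\label{cor:hard}

\textbf{a)} From an instance $\I$ and a rational vector $\overline{\bf r}\ge0$ one can compute a finite list of graphs such that, in each setting, $\overline{\bf r}\in\C(\I)$ if and only if no graph on the list is critical.

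\textbf{b)} In each setting, the critical graphs are recursively enumerable if and only if the pairs $(\I,\overline{\bf r})$ with $\overline{\bf r}$ rational and $\overline{\bf r}\notin\C(\I)$ are.
\end{corollary}

\begin{remark}
The list does not depend on the setting. Since non-linear codes can outperform all linear codes \cite{BKL}, some graph is critical for asymptotic linear coding but not for asymptotic non-linear coding.
\end{remark}

\begin{theorem}{\bf Criticality Is Undecidable}\label{thm:main}\\
In each of the three settings, no algorithm decides whether a given graph $\G$ is critical. This remains true under the promise that $\G$ is strongly connected, has no degraded edge, has all edges but one on unicycles, and satisfies $\C(\G)=\M(\G)$.
\end{theorem}

Consequently, every decidable necessary condition for criticality is satisfied by infinitely many non-critical graphs, and every decidable sufficient condition misses infinitely many critical ones.

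\begin{remark}
The theorem marks the limit of both results of \cite{AK2}. If all edges lie on unicycles, the graph is critical. If $\C(\G-e)=\M(\G-e)$, then $e$ is critical exactly when it lies on a unicycle. Allowing one exceptional edge, and assuming tightness for $\G$ in place of $\G-e$, already leads to undecidability.
\end{remark}

\begin{remark}
The remaining setting of \cite{TSG} is one-shot non-linear coding with prescribed alphabets, where the USCS theorem fails. With the alphabets given, criticality can be decided by exhaustive search.
\end{remark}

\subsection{Extension to Symmetric Rate Criticality}
The supremum of the supported symmetric rates is the same in the two linear settings, so only two cases arise here.

\begin{theorem}{\bf Symmetric Rate Criticality Is Undecidable}\label{thm:sym}\\
For linear coding, and also for non-linear coding, no algorithm decides whether a given graph is symmetric rate critical. This remains true for graphs of out-degree at most four.
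\end{theorem}

\section{Future Work}\label{Section:future}\label{sec:future}
The graphs in Theorem \ref{thm:main} are dense, and we do not know whether that theorem holds for bounded out-degree. A second question is whether it holds for a bidirectional graph with one directed edge added. Finally, our methods do not determine whether one can decide if a graph is critical for one-shot non-linear coding with \emph{some} choice of alphabets.

\section{Proofs}\label{sec:proofs}
For a polymatroid $f$ we write $f(u\mid S)=f(S\cup\{u\})-f(S)$ and call $f(S)$ the rank of $S$. A set is \emph{independent} if its rank is the sum of the ranks of its elements. The Appendix defines the \emph{admissible} polymatroids of each setting. Lemma \ref{lem:codes} there converts codes to admissible polymatroids and back, and Lemma \ref{lem:ops} lists operations that preserve admissibility.

\subsection{Proof of Theorem \ref{thm:embed}}
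\subsubsection{Construction}
For each receiver $a$ take a set $Y_a$ of $k-1$ new symbols, and take one more symbol $b'$. These symbols and the elements of $P$ are the \emph{labels}. Let $B'_{a^*}=(B_{a^*}\setminus\{b^*\})\cup\{b'\}$, and let $B'_a=B_a$ for $a\ne a^*$. Form the following pairwise disjoint \emph{blocks} of labeled vertices:
\begin{itemize}
\item for each $a$, a \emph{free block} of $k$ vertices with labels $Y_a\cup\{p_a\}$;
\item for each $a$ and $b\in B'_a$, a \emph{cyclic block} of $k$ vertices with labels $Y_a\cup\{b\}$, in some cyclic order;
\item two more free blocks $\{z_0\}$ and $\{z_1\}$, with labels $b^*$ and $b'$ respectively.
\end{itemize}
For $v$ in a free block, let $N(v)$ be the rest of the block. For $v$ in a cyclic block, let $N(v)$ be the block without $v$ and its successor. A \emph{class} is the set of all vertices with a given label. A \emph{test set} is a class or a cyclic block.

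Add a vertex $t_T$ for every test set $T$, a vertex $q_{v,T}$ for every $T$ and $v\in T$, and one vertex $\ell$. The graph $\G$ is specified by its interference sets:
\begin{gather*}
B(t_T)=T,\qquad B(q_{v,T})=\{t_T\},\qquad B(\ell)=\{z_0\},\\
B(v)=N(v)\cup\{q_{v,T}:T\ni v\}\quad\text{for each block vertex }v,
\end{gather*}
except that $\ell$ is also added to $B(z_0)$ and $B(z_1)$. Let $e=(\ell,z_1)$. In $\G-e$ the only change is that $B(\ell)=\{z_0,z_1\}$.

\subsubsection{Proof of part (a)}
Each cyclic block induces a directed cycle, and so does each triple $v\to t_T\to q_{v,T}\to v$. By inspection of the interference sets, these cycles contain every edge whose reverse is absent, except for $e$. All other edges lie on cycles of length two. An edge on a unicycle is not degraded. Neither is $e$, because $z_1$ knows $z_0$ and $\ell$ does not. The vertex $\ell$ is joined in both directions to all vertices other than $z_0,z_1$, and these two are joined in both directions to the vertices of the other blocks. Hence $\G$ is strongly connected.

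Two vertices can lie in a common acyclic set only if one interferes with the other. Thus $q_{v,T}$ can be accompanied only by $v$ and $t_T$, and not by both. The vertex $\ell$ can be accompanied only by $z_0$ or by $z_1$. In the absence of these vertices, $t_T$ can be accompanied only by vertices of $T$. Block vertices in an acyclic set belong to a single block. So in both $\G$ and $\G-e$, the acyclic sets are exactly the subsets of the following sets:
\begin{itemize}
\item a free block;
\item $(T\setminus\{v\})\cup\{t_T\}$, for a cyclic block $T$ and $v\in T$;
\item $\{v,t_T\}$, for a class $T$ and $v\in T$;
\item $\{v,q_{v,T}\}$, $\{t_T,q_{v,T}\}$, $\{\ell,z_0\}$ and $\{\ell,z_1\}$.
\end{itemize}
In particular $\M(\G-e)=\M(\G)$.

\subsubsection{Proof of part (b), from the graph to the instance}
Put $x_v=1$ on block vertices and on $t_T$ for cyclic blocks $T$. Put $x_v=k-1$ on $\ell$ and on $t_T$ for classes $T$. Put $x_v=0$ on the remaining vertices. Every set in the list above has weight at most $k$, so $x/k\in\M(\G)$.

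Suppose that $x/k\in\C(\G)$. Lemma \ref{lem:codes}(a) gives an admissible $f$ with $f(\mathcal V)\le k$ and $f(v)=f(v\mid B(v))=x_v$ for all $v$. The condition at $t_T$ yields $f(T)\le k-x_{t_T}$. Thus each class has rank $1$, and its vertices can be exchanged for one another without changing any rank. Choosing representatives, we regard $f$ as an admissible polymatroid on the labels.

The free blocks give $f(Y_a)=k-1$ and $f(p_a\mid Y_a)=1$. The cyclic blocks give $f(Y_a\cup\{b\})\le k-1$, hence $f(b\mid Y_a)=0$ for all $b\in B'_a$. Therefore
\begin{equation}\label{eq:dec}
f(p_a\mid B'_a)\ge f(p_a\mid Y_a\cup B'_a)=f(p_a\mid Y_a)=1.
\end{equation}
The set $B'_a$ contains the interference set of $a$ in $\I^+$. By Lemma \ref{lem:codes}(b), $\I^+$ supports $1/k$.

If $x/k\in\C(\G-e)$, the condition at $\ell$ also gives $f(\{z_0,z_1\})\le1$. Then $b'$ can be replaced by $b^*$ in \eqref{eq:dec}, and $\I$ supports $1/k$.

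\subsubsection{Proof of part (b), from the instance to the graph}
We treat both statements together. Let $\mathcal J=\I^+$ when the graph is $\G$, and $\mathcal J=\I$ when it is $\G-e$. Write $D_a$ for the interference sets of $\mathcal J$, and suppose that $\mathcal J$ supports $1/k$.

\emph{Step 1: a polymatroid on the labels.} Lemma \ref{lem:codes}(a) gives an admissible $f$ on $P$ with $f(p_a)=f(p_a\mid D_a)=1$ and $f(P)\le k$. So $f(D_a)\le k-1$. Using Lemma \ref{lem:ops}, adjoin a free element $o_a$ of rank $k-1-f(D_a)$, and put $L_a=D_a\cup\{o_a\}$. Then $f(L_a)=k-1$ and $f(p_a\mid L_a)=1$.

If $\mathcal J=\I$, adjoin $b'$ as a duplicate of $b^*$. Otherwise adjoin it as a generic point of $L_{a^*}$. In both cases, every $b\in B'_a$ satisfies $f(b)=1$ and $f(b\mid L_a)=0$. Now adjoin the elements of each $Y_a$, one at a time, as generic points of $L_a$. Induction on $|J|$ gives
\[
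f(S\cup J)=\min\{f(S)+|J|,\ f(S\cup L_a)\}\qquad(J\subseteq Y_a,\ S\subseteq P\cup\{b'\}).
\]
It follows that every label has rank $1$ and that the labels of a free block are independent. The labels of a cyclic block have rank $k-1$, and every proper subset of them is independent.

\emph{Step 2: a polymatroid for an arbitrary rate vector.} Let $x/n$ be any rational point of $\M(\G)$, with $x$ and $n$ integral. Take the direct sum of $n$ copies of $f$, and write $(\lambda,j)$ for label $\lambda$ in copy $j$. Adjoin free elements $\omega_1,\dots,\omega_n$ of rank $1$. We assign to each vertex $v$ a set $E_v$ of $x_v$ elements:
\begin{itemize}
\item A block vertex $v$ with label $\lambda$ receives $(\lambda,1),\dots,(\lambda,x_v)$.
\item The vertex $t_T$ receives $x_{t_T}$ new free elements of rank $1$, used by no other vertex.
\item The vertex $\ell$ receives the first $x_\ell$ of the $\omega_j$.
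\item For a block vertex $v$, let $\Lambda(v)$ list the elements of $\bigcup_{u\in N(v)}E_u$ and then $\omega_1,\dots,\omega_n$. The vertex $q_{v,T}$ receives the first $x_{q_{v,T}}$ entries of $\Lambda(v)$.
\end{itemize}
Let $g(S)$ be the rank of $\bigcup_{v\in S}E_v$. This polymatroid is admissible by Lemma \ref{lem:ops}. We claim that for every vertex $v$,
\begin{equation}\label{eq:local}
g(v\mid B(v))=x_v\quad\text{and}\quad g(B(v)\cup\{v\})\le n.
\end{equation}
For the inequality it suffices to show that $g(B(v)\cup\{v\})$ is the $x$-weight of an acyclic set.

Let $v$ be a block vertex. The labels of $N(v)\cup\{v\}$ are independent, so $E_v$ together with $\Lambda(v)$ is independent. The elements assigned to $B(v)$ form an initial segment of $\Lambda(v)$. This includes the case $\ell\in B(v)$, since then $N(v)$ is empty. The equality in \eqref{eq:local} follows. Moreover, $g(B(v)\cup\{v\})$ is the weight of $N(v)\cup\{v\}$, of some $\{v,q_{v,T}\}$, or of $\{v,\ell\}$ with $\ell\in B(v)$. All of these sets are acyclic.

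For $v=q_{u,T}$, the set $E_v\cup E_{t_T}$ is independent and the pair $\{v,t_T\}$ is acyclic. This gives \eqref{eq:local}.

For $v=t_T$ the equality is immediate. Adding up the ranks in the $n$ copies of $f$ gives
\[
g(T)=\max_{u\in T}x_u\quad\text{for a class},\qquad
g(T)=\sum_{u\in T}x_u-\min_{u\in T}x_u\quad\text{for a cyclic block}.
\]
In either case $x_{t_T}+g(T)$ is the weight of an acyclic set.

For $v=\ell$ the equality is again immediate. In $\G$ we have $g(B(\ell))=x_{z_0}$. In $\G-e$ the label $b'$ duplicates $b^*$, so $g(B(\ell))=\max\{x_{z_0},x_{z_1}\}$. The pairs $\{\ell,z_0\}$ and $\{\ell,z_1\}$ are acyclic, which completes the proof of \eqref{eq:local}.

By Lemma \ref{lem:codes}(b), $x/n$ lies in the rate region. The region therefore contains every rational point of $\M(\G)$, and in the asymptotic settings it contains their closure. The acyclic bound gives the reverse inclusion. \hfill$\blacksquare$

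\subsection{Proof of Corollary \ref{cor:hard}}
\subsubsection{Proof of part (a)}
Write $\overline{\bf r}=x/k$ with $x$ integral and $k\ge2$. Split each message $p$ into $x_p$ pieces. Replace each receiver of $p$ by one receiver per piece, who knows all pieces of the original side information. The new instance supports $1/k$ exactly when $\overline{\bf r}\in\C(\I)$.

Let $\I_0,\dots,\I_m$ be a sequence that starts with all interference sets empty, ends with the new instance, and removes one message from the side information of one receiver at each step. Apply Theorem \ref{thm:embed} with $(\I,\I^+)=(\I_j,\I_{j-1})$ to obtain $\G_j$. If $\I_m$ supports $1/k$, then so does every $\I_j$, and no $\G_j$ is critical. Otherwise let $j$ be the first index for which $\I_j$ does not support $1/k$. We have $j\ge1$, since sending the sum of the messages serves $\I_0$. Then $\G_j$ is critical.

\subsubsection{Proof of part (b)}
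One direction follows from part (a). For the other, an edge $e$ is critical exactly when the rate vector of some code for $\G$ dominates a rational vector outside $\C(\G-e)$. In the asymptotic settings this uses the fact that $\C(\G-e)$ is closed. Since codes can be enumerated, the claim follows. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}
We use two results from group theory. By Kharlampovich \cite{Kh}, there is a finitely presented solvable group with undecidable word problem. By Slobodskoi \cite{Sl}, no algorithm decides, given a finite presentation and a word, whether the word is nontrivial in some finite quotient.

\subsubsection{The instance}
Take a finite presentation of a group $\Gamma$ and a word $w$. Adjoin two free generators $\gamma,\eta$ to obtain $\hat\Gamma$, and put $\hat w=w\gamma w^{-1}\gamma^{-1}\eta$. Count $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ among the relators, for every generator $\alpha$.

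Let $\Sigma$ consist of the empty word $1$, the generators and their inverses, and all prefixes of $\hat w$ and of the relators. Let $\mathcal R$ consist of the triples $(s,t,u)\in\Sigma^3$ in which $u$ is the concatenation $st$, together with $(s,1,1)$ for each relator $s$. The semigroup with generators $\Sigma$ and relations $s\cdot t=u$, for $(s,t,u)\in\mathcal R$, is $\hat\Gamma$.

The messages of $\I$ are $X_1,\dots,X_4$ and $s_{ij}$, for $s\in\Sigma$ and distinct $i,j\in\{1,2,3,4\}$. We call the indices \emph{colors}, and we set $k=12|\Sigma|=|P|-4$. Writing $p\leftarrow A$ for a receiver that wants $p$ and knows $A$, the receivers are:
\begin{itemize}
\item[(R1)] each of $s_{ij},X_i,X_j$ from the other two;
\item[(R2)] $u_{il}\leftarrow\{s_{ij},t_{jl}\}$ and $s_{ij}\leftarrow\{u_{il},t_{jl}\}$, for $(s,t,u)\in\mathcal R$ and distinct $i,j,l$;
\item[(R3)] $X_3\leftarrow\{\hat w_{13},1_{13}\}$;
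\item[(R4)] $1_{13}\leftarrow\{\eta_{12},1_{23}\}$.
\end{itemize}
In $\I^+$, receiver (R4) also knows $X_2$.

\subsubsection{Linear codes}
Choose invertible $c\times c$ matrices $\rho(\alpha)$ for the generators, and extend $\rho$ multiplicatively to words. For $X_1,\dots,X_4\in\mathbb F^c$, let the \emph{value} of $X_i$ be $X_i$ itself, and let the value of $s_{ij}$ be $X_i-\rho(s)X_j$. We say that $\rho$ has \emph{defect at most $\Delta$} if there are $\Delta$ linear forms in $X_1,\dots,X_4$ which, together with the values of $A_a$, determine the value of $p_a$ for every receiver $a$.

Broadcast these forms, and broadcast each message $s_{ij}$ minus its value. Knowing a message is then the same as knowing its value. We obtain a linear code with messages of length $c$ and a public message of length $kc+\Delta$. We may pass to an extension of the field, since restricting scalars preserves the rates. So we assume $|\mathbb F|\ge4$.

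\begin{lemma}\label{lem:ach}
For $\I^+$ there is a $\rho$ of defect $0$. For $\I$ there is a $\rho$ of defect $0$ if $w$ is nontrivial in a finite quotient of $\Gamma$. If $\Gamma$ is solvable and $w\ne1$, there are choices of $\rho$ for $\I$ with $\Delta/c$ arbitrarily small.
\end{lemma}
\begin{proof}
Receivers (R1) need no extra forms. For (R2), the identity
\[
(X_i-\rho(s)X_j)+\rho(s)(X_j-\rho(t)X_l)=X_i-\rho(s)\rho(t)X_l
\]
shows that $\operatorname{rank}(\rho(s)\rho(t)-\rho(u))$ forms suffice. Receiver (R3) can compute $(\rho(\hat w)-I)X_3$, so it needs $\dim\ker(\rho(\hat w)-I)$ forms. Receiver (R4) needs none if $\rho(\eta)=I$. It also needs none in $\I^+$, where it can recover $X_1$ and $X_3$.

For $\I^+$, let $\rho(\eta)$ be a scalar other than $0$ and $1$, and send the other generators to $1$.

For $\I$, represent the generators of $\Gamma$ by permutation matrices. In the first case use the regular action of the finite quotient. Then the relators act trivially and $w$ has no fixed point. In the second case $\Gamma$ is amenable. Take a F{\o}lner set of size $c$, and extend left multiplication by each generator to a permutation of it. Outside an arbitrarily small fraction of the points, the relators act trivially and $w$ has no fixed point.

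Put $\rho(\eta)=I$. Color the cycles of the permutation $\rho(w)$ with three nonzero field elements, so that each moved point differs in color from its image. Let $\rho(\gamma)$ be the diagonal matrix of colors. Then $\rho(\hat w)$ is diagonal, and its entry is different from $1$ at every point moved by $\rho(w)$. The bounds in the first paragraph complete the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\I$ supports $1/k$ in the one-shot linear setting, then $w$ is nontrivial in a finite quotient of $\Gamma$.
\end{lemma}
\begin{proof}
Let the messages have length $c$ and the public message length $kc$. The kernel of the encoder has dimension at least $4c$. On this kernel, each $p_a$ is a linear function of $A_a$. By (R1), the vectors $X_1,\dots,X_4$ determine everything and hence range freely. Again by (R1), after a change of basis in each message $s_{ij}$ we have $s_{ij}=X_i-M^s_{ij}X_j$ with $M^s_{ij}$ invertible. Now (R2) gives $M^s_{ij}M^t_{jl}=M^u_{il}$ for $(s,t,u)\in\mathcal R$.

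Change the bases of $X_2,X_3,X_4$ so that $M^1_{1j}=I$ for $j=2,3,4$. The triple $(1,1,1)$ then forces $M^1_{ij}=I$ for all $i,j$. The triples $(1,s,s)$ and $(s,1,s)$ show that $M^s_{ij}=M^s$ does not depend on $i,j$. Thus $s\mapsto M^s$ defines a homomorphism from $\hat\Gamma$ to the finite group $GL_c(\mathbb F)$. Receiver (R4) forces $M^\eta=I$, and (R3) forces $M^{\hat w}\ne I$. So the image of $w$ is not the identity.
\end{proof}

\subsubsection{Non-linear codes}
Consider any instance and any sequence of codes whose rates all tend to $1/n$. Along a subsequence, the limits
\[
h(S)=\lim\frac{n}{\log N}\,H(W_S\mid K)
\]
exist for all $S\subseteq P$. They form a polymatroid with
\begin{equation}\label{eq:h}
h(p)\le1,\qquad h(P)\ge|P|-n,\qquad h(p_a\mid A_a)=0.
\end{equation}
We say that $S$ \emph{determines} $p$ if $h(p\mid S)=0$.

A \emph{solution} of our instance $\I$ is a limit $h$ of multiples of functions $S\mapsto H(W_S\mid K)$, for arbitrary finite random variables, such that $h(p)\le1$ for all $p$, $h(\{X_1,\dots,X_4\})=4$, and $A_a$ determines $p_a$ for every receiver. By \eqref{eq:h} and (R1), if $\I$ supports $1/k$ in any setting, then it has a solution.

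\begin{lemma}\label{lem:nosol}
If $w=1$ in $\Gamma$, then $\I$ has no solution.
\end{lemma}
\begin{proof}
\emph{Step 1: rewriting a colored path.} We have $\hat w=\eta$ in $\hat\Gamma$. So the one-term string $(\hat w)$ can be turned into the string $(\eta,1)$ by finitely many replacements of $u$ by $s,t$, or of $s,t$ by $u$, with $(s,t,u)\in\mathcal R$.

We follow these replacements on a path from a node $o$ of color $1$ to a node $d$ of color $3$. Its edges carry the terms of the current string, and adjacent nodes have different colors. There are two moves.
\begin{itemize}
\item \emph{Split:} replace an edge carrying $u$ by edges carrying $s,t$, through a new node whose color differs from the colors of both ends.
\item \emph{Merge:} replace consecutive edges carrying $s,t$ by one edge carrying $u$, provided their three nodes have distinct colors.
\end{itemize}
An inner node can be exchanged for a new node of any color that differs from its own and from those of its neighbors. To do so, split the preceding edge using $(s,1,s)$ and then merge using $(1,t,t)$. With four colors, such a color always exists. If a merge is blocked, its two outer nodes have the same color, so one of them is an inner node of the path. Exchanging that node removes the obstruction.

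Hence finitely many moves lead from the single edge carrying $\hat w$ to a path carrying $\eta,1$ with colors $1,2,3$. Let $F$ be the number of splits. The moves involve $F+2$ nodes in total.

\emph{Step 2: copying.} Suppose that $h$ is a solution. We apply the copy construction of \cite{ZY} to each system of random variables approximating $h$. Start with one node of each color. For $i=1,\dots,4$ in turn, let $\mathcal U$ consist of $K$ and all current variables that do not involve color $i$. Replace the family of variables that involve color $i$ by $F+2$ copies, conditionally i.i.d.\ given $\mathcal U$.

We end with $F+2$ nodes of each color, a variable $X_v$ for each node, and variables $s_{vv'}$ for nodes of different colors. For any four nodes of distinct colors, their variables and $K$ have the original joint law. Pass to a subsequence so that $h$ extends to all the new variables. Then (R1)--(R4) hold for all nodes of the appropriate colors.

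The variables $X_v$ are independent of rank $1$ at every stage. Indeed, suppose that this holds before color $i$ is copied. By (R1), $\mathcal U$ is determined by the $X_v$ of the other colors, so $h(X_i\mid\mathcal U)=1$. By conditional independence, the copies of $X_i$ have joint rank $F+2$ given $\mathcal U$.

\emph{Step 3: counting.} Identify the nodes of Step 1 with distinct nodes of the same colors from Step 2. Let $\mathcal D$ consist of $\hat w_{od}$ and, for each split, the variable $t_{vv'}$ of the second new edge, where $v$ is the new node. By (R2) and induction on the moves, $\mathcal D$ determines the variable of every edge that ever occurs on the path. It therefore determines $1_{od}$ by (R4), and $X_d$ by (R3). By (R1) it determines $X_o$, and then the variables $X_v$ of the new nodes in their order of creation. So $F+1$ variables of rank at most $1$ determine a set of rank $F+2$, which is impossible.
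\end{proof}

\subsubsection{Completion of the proof}
Apply Theorem \ref{thm:embed} to $\I$, $\I^+$ and $k$. By Lemma \ref{lem:ach}, $\I^+$ supports $1/k$ in every setting. Hence $\G$ satisfies all the promises, and it is critical exactly when $\I$ does not support $1/k$.

For the two asymptotic settings, let $\Gamma$ be Kharlampovich's group. By Lemmas \ref{lem:ach} and \ref{lem:nosol}, $\G$ is critical exactly when $w=1$. In the one-shot linear setting, Lemmas \ref{lem:ach} and \ref{lem:finite} show that $\G$ is critical exactly when $w$ is trivial in every finite quotient of $\Gamma$. Both questions are undecidable. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:sym}}
Let $\Gamma$ be Kharlampovich's group, and let $\I,\I^+$ be as above. We construct a graph $\Hs$ that is symmetric rate critical exactly when $w=1$.

\subsubsection{Construction}
The \emph{base vertices} of $\Hs$ are the messages of $\I^+$. The \emph{demands} of a base vertex $p$ are the side information sets of the receivers of $\I^+$ that want $p$. If the demands are $A_1,\dots,A_J$, we attach a \emph{chain} to $p$. Put $c_0=p$, and for $\nu=1,\dots,J$ add three vertices:
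\[
m_\nu\leftarrow\{c_{\nu-1},\kappa_\nu\},\qquad
\kappa_\nu\leftarrow\{m_\nu\}\cup A_\nu,\qquad
c_\nu\leftarrow\{m_\nu,\kappa_\nu\}.
\]
We call $\kappa_\nu$ a \emph{key} and write $c(p)=c_J$. The chains of the $s_{ij}$ are built first. Before building the chain of $X_i$, we give $X_i$ the additional demands $\{c(s_{ij}),X_j\}$, for all $s$ and all $j\ne i$. Finally, $s_{ij}$ knows $\{X_i,X_j\}$, and $X_i$ knows only $c(X_i)$. All out-degrees are at most four. Let $e$ be the edge to $X_2$ from the key that belongs to receiver (R4).

Let $Z$ consist of $X_1,\dots,X_4$ and all keys. The other vertices form an acyclic set, whose size we denote by $n$. Thus the symmetric rate of $\Hs$ is at most $1/n$.

\subsubsection{Achievability}
Take $\rho$ from Lemma \ref{lem:ach} and give the base vertices their values. The value of a key is its own message. In the chain of $p$, give $c_\nu$ the value of $p$, and give $m_\nu$ the sum of the values of $p$ and $\kappa_\nu$. Broadcast the $\Delta$ extra forms and, for each vertex outside $Z$, its message minus its value. Every vertex can then decode, and the public message has length $nc+\Delta$.

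Hence $\Hs$ supports $1/n$ with a linear code. If $w\ne1$, the last statement of Lemma \ref{lem:ach} shows that linear codes for $\Hs-e$ approach rate $1/n$. In that case $\Hs$ is not symmetric rate critical.

\subsubsection{Unachievability after edge removal}
Suppose that $\Hs-e'$ supports $1/n$ with non-linear codes, for some edge $e'$. We show that $\I$ has a solution. By Lemma \ref{lem:nosol} this is impossible when $w=1$, so $\Hs$ is then symmetric rate critical for both linear and non-linear coding.

Take $h$ as in \eqref{eq:h} for $\Hs-e'$. The set $Z$ determines all vertices, and the total rank is at least $|Z|$. So $Z$ is independent, with elements of rank $1$. We use two elementary facts. First, if $h(u)\le1=h(v)$ and $u$ determines $v$, then $v$ determines $u$; we then call $u$ and $v$ \emph{equivalent}. Second, if $S\cup Z'$ determines $v$ and $Z'$ is independent of $S\cup\{v\}$, then $S$ determines $v$.

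\emph{The chains enforce their demands.} Suppose that $h(p)=1$ and that $c(p)$ is equivalent to $p$. The key $\kappa_\nu$ is independent of $\{p,c_{\nu-1}\}\cup A_\nu$, since this set is determined by the rest of $Z$. If $c_\nu$ is equivalent to $p$, then $\{c_{\nu-1},\kappa_\nu\}$ determines $p$, and so $c_{\nu-1}$ is equivalent to $p$. By backward induction, every $c_\nu$ is equivalent to $p$. If $A\subseteq A_\nu$ and $A\cup\{m_\nu\}$ determines $\kappa_\nu$, then it also determines $p$. Therefore
\begin{equation}\label{eq:key}
1+h(p\mid A)=h(\{\kappa_\nu,p\}\cup A)-h(A)\le h(m_\nu)\le1,
\end{equation}
and $A$ determines $p$. In particular, every demand determines $p$.

This applies to $p=X_i$, because $X_i$ knows only $c(X_i)$. Hence $\{c(s_{ij}),X_j\}$ determines $X_i$. It follows that $c(s_{ij})$ has rank $1$ and is determined by $\{X_i,X_j\}$. It is also determined by $s_{ij}$ and the keys of its chain. By the second fact, $s_{ij}$ alone determines it, so the two are equivalent. The previous paragraph thus applies to $p=s_{ij}$ as well. We conclude that on the base vertices, $h$ satisfies the conditions of all receivers of $\I^+$.

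\emph{The missing edge is $e$.} The tail of $e'$ is determined by its remaining out-neighbors. The tail is not $X_i$, since $h(X_i)=1$.

In a chain, $\kappa_\nu$ determines neither $c_\nu$ nor $m_\nu$, because it does not determine $p$. The vertex $c_{\nu-1}$ does not determine $m_\nu$, and $m_\nu$ does not determine $c_\nu$. Otherwise $p$ would determine $m_\nu$, and $\{p\}\cup A_\nu$ would determine $\kappa_\nu$. Also, $A_\nu$ alone does not determine $\kappa_\nu$.

So $e'$ either leaves some $s_{ij}$, or goes from a key to a member of its demand. In the latter case we use \eqref{eq:key} and the equivalence of $c(s_{ij})$ with $s_{ij}$. In both cases, the condition of some receiver of $\I^+$ still holds after one message is dropped from its side information.

By (R1) and the independence of $X_1,\dots,X_4$, the variable $s_{ij}$ is not determined by variables that all avoid color $i$, or that all avoid color $j$. Likewise, $X_i$ is not determined by variables that avoid color $i$. Nor is it determined by a single $s_{ij}$ or $s_{ji}$, since that variable would then be equivalent to $X_i$. These observations exclude every possible drop in (R1)--(R4), except that of $X_2$ in (R4). Hence $e'=e$, and the restriction of $h$ to the base vertices is a solution of $\I$. \hfill$\blacksquare$

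\appendix[Two Useful Lemmas]
A \emph{linear rank function} on a finite set $E$ has the form $f(S)=\dim U_S$, where $U_S=\sum_{i\in S}U_i$ for subspaces $U_i$ of a vector space over the field. A \emph{non-linear rank function} has the form
\[
f(S)=H(K\mid W_{E\setminus S})=H(K,W_{E\setminus S})-\sum_{i\notin S}H(W_i),
\]
where the $W_i$ are independent and uniform on finite sets, and $K$ is a function of them. Both kinds are polymatroids.

In the one-shot linear setting, the \emph{admissible} polymatroids are the positive rational multiples of linear rank functions. In the asymptotic linear setting they are the limits of these. In the asymptotic non-linear setting they are the limits of positive multiples of non-linear rank functions. Running systems in parallel adds their rank functions, so a finite uniform average of non-linear rank functions is admissible.

The first lemma combines the multiletter description of the capacity region in \cite{AK3} with the idea behind local coloring \cite{SDL}.

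\begin{lemma}\label{lem:codes}
Let $x\ge0$ be a vector indexed by the messages of $\I$, and let $n>0$.

\textbf{a)} If $x/n\in\C(\I)$, there is an admissible $f$ with $f(P)\le n$ and $f(p_a)=f(p_a\mid B_a)=x_{p_a}$ for every receiver $a$.

\textbf{b)} If an admissible $f$ satisfies $f(p_a\mid B_a)\ge x_{p_a}$ and $f(B_a\cup\{p_a\})\le n$ for every $a$, then $x/n\in\C(\I)$.
\end{lemma}
\begin{proof}
(a) For a linear code, let $U_p$ be the image of message $p$ under the encoder. Decodability says that the encoder is injective on message $p_a$ and that $U_{p_a}\cap U_{B_a}=0$. For a general code, use its own variables $W_p$ and $K$. Then $f(p_a\mid B_a)=I(W_{p_a};K\mid W_{A_a})=H(W_{p_a})$, and $f(p_a\mid B_a)\le f(p_a)\le H(W_{p_a})$. Scale so that the public message has length $n$. In the asymptotic settings, pass to a convergent subsequence.

(b) The asymptotic regions are closed. By scaling and perturbing $x$ and $n$, it suffices to treat the case in which $f$ is itself a rank function.

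In the linear case, take direct sums to make $x$ and $n$ integral, and pass to a large extension field. A generic $x_p$-dimensional subspace of $U_p$ meets $U_{B_a}$ trivially for each receiver $a$ of $p$. Identify message $p$ with this subspace. A generic linear map to an $n$-dimensional space is injective on every $U_{p_a}+U_{B_a}$. Broadcast the image of the sum of the messages, and restrict scalars to the original field.

In the non-linear case, use $\tau$ independent copies of the system. Encode message $p$ as a sequence $W_p^\tau$ by a random codebook of rate slightly below $x_p$, or of rate zero if $x_p=0$. Compute $K^\tau$ and broadcast its index in a random binning of rate slightly above $n$. Since $H(K\mid W_{A_a})=f(B_a\cup\{p_a\})\le n$, receiver $a$ recovers $K^\tau$ by the Slepian--Wolf theorem. Since $I(W_{p_a};K,W_{A_a})=f(p_a\mid B_a)\ge x_{p_a}$, it then recovers its message by the channel coding theorem \cite{EK}. The error probability tends to zero, which suffices by \cite{LE}.
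\end{proof}

The second lemma is the counterpart, for these rank functions, of constructions of Mat\'u\v{s} \cite{Matus} for limits of entropy functions.

\begin{lemma}\label{lem:ops}
If $f$ is admissible on $E$, then so are the following polymatroids.

\textbf{a)} The direct sum of finitely many copies of $f$ and of single elements with any nonnegative ranks. We call these elements \emph{free}.

\textbf{b)} The function $g(S)=f(\bigcup_{v\in S}E_v)$, for any finite family of subsets $E_v\subseteq E$. This includes restriction and duplication.

\textbf{c)} For $L\subseteq E$, the extension by a \emph{generic point $y$ of $L$}, defined by $f(S\cup\{y\})=\min\{f(S)+1,f(S\cup L)\}$ for $S\subseteq E$.
\end{lemma}
\begin{proof}
The operations are continuous, so we may assume that $f=\lambda f_0$ for a rank function $f_0$. Parallel repetition makes $\lambda$ as small as we wish, and in the linear case it lets us take $1/\lambda$ integral. In that case (a) and (b) are given by direct sums and sums of subspaces. For (c), take a generic subspace of $U_L$ of dimension $\min\{1/\lambda,\dim U_L\}$ over a large extension field, and restrict scalars. We now treat the non-linear case.

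(a) Use independent copies of the system. For each free element, append to $K$ a new uniform message of approximately the required entropy.

(b) Regard the alphabets as cyclic groups. Let the new message $v$ be a tuple $(W_{v,i})_{i\in E_v}$ of independent uniform variables, and supply $W_i=\sum_{v:\,i\in E_v}W_{v,i}$ to the old system. Fix the $W_i$ that belong to no $E_v$, and average over their values. Given the new messages outside $S$, the $W_i$ with $i\in\bigcup_{v\in S}E_v$ are independent and uniform, and all other $W_i$ are known. This gives $g$.

(c) By (b), we may first adjoin $y$ with $f_0(S\cup\{y\})=f_0(S\cup L)$. Take $\tau$ independent copies of the system. Replace $W_y^\tau$ by the codeword of a uniform $\lceil\tau/\lambda\rceil$-bit message $M$ in a random codebook, and average the resulting rank functions over all codebooks. A set $S\subseteq E$ has average rank $\tau f_0(S)$, because the selected codeword is uniform.

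Adding the new element increases this rank by the average of $I(M;K^\tau,W^\tau_{E\setminus S})$. The channel from $W_y$ to $(K,W_{E\setminus S})$ is memoryless, with mutual information $f_0(y\mid S)$. The increase is therefore
\[
\tau\min\{1/\lambda,\ f_0(y\mid S)\}+o(\tau).
\]
Here the upper bound follows from the length of $M$ and from data processing. For the lower bound, reveal enough bits of $M$ to leave a rate just below the minimum, and apply the channel coding theorem and Fano's inequality. Multiplying by $\lambda/\tau$ and letting $\tau\to\infty$ gives the stated extension.
\end{proof}

\end{document}
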